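# Short proofs of the oracle inequalities and minimax rates for online forecasting of nonstationary processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giraud, Roueff and Sanchez-Perez (2015) proved oracle inequalities for exponentially weighted predictors of nonstationary sub-linear processes. They combined them with a lower bound to obtain minimax adaptive forecasts of time varying autoregressive (TVAR) processes. We give short, self-contained proofs of their three theorems, under the same hypotheses and with the same constants in the oracle inequalities. Three devices are used: (1) lowering the learning rate, in the analysis only, whenever an error is large; (2) comparing each bump in the autoregressive coefficient with a stretch of white noise; and (3) inverting the autoregressive filter frozen at the current time. The second device reduces the lower bound to a two-point test, with no packing argument and no control of a random distance.

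## 1. Introduction

A forecaster who receives a stream of data with a slowly drifting law has to forget the past at some speed. The right speed depends on the smoothness of the drift, which is rarely known. One remedy is to run several recursive predictors side by side and to average them with weights learned from their past errors.

Exponential weights are the usual choice. They go back to Vovk (1990) and Littlestone and Warmuth (1994). The two versions considered here are those of Kivinen and Warmuth (1997, 1999); see also Catoni (2004) and Cesa-Bianchi and Lugosi (2006). For TVAR processes in the rescaled time of Dahlhaus (1996), the pointwise minimax rate for estimating the coefficients was found by Moulines, Priouret and Roueff (2005).

Giraud, Roueff and Sanchez-Perez (2015), hereafter GRS, brought the two subjects together. Their main result has three parts: oracle inequalities for unbounded dependent data (Theorem 2.1), a minimax lower bound for TVAR prediction (Theorem 3.1), and an adaptive upper bound that matches it (Theorem 3.2). Recent work on aggregation, such as Moulin, Esposito and van der Hoeven (2025) and Wang, Goude and Yao (2026), treats other algorithms under other hypotheses. We know of no simpler proofs of these three theorems than the original ones, which are therefore our point of comparison.

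We prove all three theorems and keep their numbering. No lemma of GRS and no regret bound from the literature is invoked. Beyond elementary analysis and probability, we need only Pinsker's inequality and the chain rule for the Kullback–Leibler divergence. After each theorem we say which steps of the original proof disappear and which are retained.

Section 2 states the oracle inequalities and Section 3 the results on TVAR processes. The upper bounds are proved in Section 4 and the lower bound in Section 5. The Appendix establishes the stability property needed for adaptation.

## 2. Online aggregation for sub-linear processes

### 2.1. Model and assumptions

We observe a real process $(X_t)_{t\in\mathbb Z}$ and are given $N$ sequences of predictors $(\widehat X^{(i)}_t)_{1\le t\le T}$. Each $\widehat X_t^{(i)}$ is a measurable function of $(X_s)_{s<t}$. The standing assumptions are the following.

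**(M-1)** There are nonnegative random variables $Z_t$ and nonnegative numbers $A_t(j)$ with
$$|X_t|\le\sum_{j\in\mathbb Z}A_t(j)Z_{t-j},\qquad A_*:=\sup_t\sum_{j\in\mathbb Z}A_t(j)<\infty .$$

**(L-1)** There are nonnegative numbers $L_s$ such that, for all $i$ and $t$,
$$|\widehat X_t^{(i)}|\le\sum_{s\ge1}L_s|X_{t-s}|,\qquad L_*:=\sum_{s\ge1}L_s<\infty .$$

Put $a^*=\sup_{t,j}A_t(j)$ and $B=(1+L_*)A_*$. The noise will satisfy one of two conditions.

**(N-1)** $m_p:=\sup_t\mathbb E[Z_t^p]<\infty$.

**(N-2)** The $Z_t$ are independent and $\phi(\zeta):=\sup_t\mathbb E[e^{\zeta Z_t}]<\infty$ for some $\zeta>0$.

### 2.2. The two aggregation strategies

Let $\mathcal S_N$ be the set of probability vectors in $\mathbb R^N$. For $\nu\in\mathcal S_N$ write $\widehat X_t^{[\nu]}=\sum_i\nu_i\widehat X_t^{(i)}$. Given a learning rate $\eta>0$, the aggregated predictor is $\widehat X_t=\widehat X_t^{[\alpha_t]}$, where $\alpha_t\in\mathcal S_N$ is defined by one of the rules
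$$\textbf{Strategy 1:}\qquad \alpha_{i,t}\ \propto\ \exp\Big(-2\eta\sum_{s=1}^{t-1}(\widehat X_s-X_s)\widehat X_s^{(i)}\Big),$$
$$\textbf{Strategy 2:}\qquad \alpha_{i,t}\ \propto\ \exp\Big(-\eta\sum_{s=1}^{t-1}(\widehat X_s^{(i)}-X_s)^2\Big).$$

### 2.3. Oracle inequalities

For any sequence of predictors $\widetilde X$, set $\mathcal R_T(\widetilde X)=T^{-1}\sum_{t=1}^T\mathbb E[(\widetilde X_t-X_t)^2]$.

**Theorem 2.1.** *Let (M-1) and (L-1) hold, and let $\eta>0$.*

*(i) Under (N-1) with $p=4$, Strategy 1 satisfies*
$$\mathcal R_T(\widehat X)\le\inf_{\nu\in\mathcal S_N}\mathcal R_T(\widehat X^{[\nu]})+\frac{\log N}{T\eta}+2\eta B^4m_4 .$$

*(ii) Under (N-1) with $p>2$, Strategy 2 satisfies*
$$\mathcal R_T(\widehat X)\le\min_{i}\mathcal R_T(\widehat X^{(i)})+\frac{\log N}{T\eta}+(2\eta)^{p/2-1}B^pm_p .$$

*(iii) Under (N-2), for every $\lambda>0$ with $\lambda a^*(1+L_*)\le\zeta$, Strategy 2 satisfies*
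$$\mathcal R_T(\widehat X)\le\min_{i}\mathcal R_T(\widehat X^{(i)})+\frac{\log N}{T\eta}+\frac{2}{e\lambda^{2}}\Big(2+\frac{\lambda}{\sqrt{2\eta}}\Big)e^{-\lambda/\sqrt{2\eta}}\,\phi(\zeta)^{\lambda B/\zeta}.$$

The proof is in Sections 4.1 and 4.2.

**Comparison with earlier proofs.** The obstacle for Strategy 2 is that $u\mapsto e^{-\eta u^2}$ is concave only near the origin. GRS (Lemma 3) clip the errors to that region and bound the effect of clipping through a double integral and a case analysis. We leave the errors unchanged and use $e^{-\eta u^2}\le e^{-\gamma u^2}$, with $\gamma\le\eta$ small enough to restore concavity. This gives the same remainder in one line. A related rescaling appears in Cutkosky (2019), where it is applied to gradients and is part of the algorithm.

A single telescoping product then handles both strategies, whereas GRS adapt an external regret bound for Strategy 1. The telescoping and the cumulant bound of Hoeffding (1963) are classical. The moment estimates (4.3) and (4.4) are obtained as in GRS.

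## 3. Time varying autoregressive processes

### 3.1. The nonparametric model

Write $\beta>0$ as $\beta=k+\tau$, with $k\ge0$ an integer and $\tau\in(0,1]$. For $\boldsymbol\theta:(-\infty,1]\to\mathbb R^d$, let
$$|\boldsymbol\theta|_\beta=\sup_{0<|u-v|<1}\frac{|\boldsymbol\theta^{(k)}(u)-\boldsymbol\theta^{(k)}(v)|}{|u-v|^{\tau}},$$
with $|\boldsymbol\theta|_\beta=\infty$ if $\boldsymbol\theta$ is not $k$ times differentiable. Given $R,\sigma_+>0$, $\delta\in(0,1)$ and $\rho\in[0,1]$, the class $\mathcal C(\beta,R,\delta,\rho,\sigma_+)$ consists of the pairs $(\boldsymbol\theta,\sigma)$ such that $|\boldsymbol\theta|_\beta\le R$ and, for all $u\le1$,
$$\rho\sigma_+\le\sigma(u)\le\sigma_+,\qquad \boldsymbol\theta(z;u):=1-\sum_{j=1}^d\theta_j(u)z^j\ne0\quad\text{for }|z|<1/\delta .$$

Let $(\xi_t)_{t\in\mathbb Z}$ be i.i.d., centered and of unit variance, with law $\psi$. The TVAR process is the solution $(X_t)_{t\le T}$, bounded in probability, of
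$$X_t=\sum_{j=1}^d\theta_j\Big(\frac{t-1}T\Big)X_{t-j}+\sigma\Big(\frac tT\Big)\xi_t,\qquad -\infty<t\le T. \tag{3.1}$$
We omit its dependence on $T$ from the notation, and put $X_t=0$ for $t>T$.

**Remark 1.** GRS display the condition on the roots for $u\in[0,1]$, but their proof of stability uses it for all $u\le1$. We follow the latter reading. Otherwise (3.1) could be a random walk in the remote past and have no solution bounded in probability.

**Proposition 1.** *There is $T_0=T_0(d,\beta,R,\delta)$ such that, for $T\ge T_0$ and $(\boldsymbol\theta,\sigma)\in\mathcal C(\beta,R,\delta,\rho,\sigma_+)$, the TVAR process exists, is unique, and satisfies (M-1) with $Z_t=|\xi_t|$ and $A_*\le2\sigma_+(1-\delta)^{-d}$.*

The proof is given in the Appendix. We use the following conditions on the innovations.

**(I-1)** $\mathbb E|\xi_0|^p<\infty$.

**(I-2)** $\mathbb E e^{\zeta|\xi_0|}<\infty$ for some $\zeta>0$.

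**(I-3)** $\psi$ has a density $f$, and there is $\kappa<\infty$ with $\int f(u)\log\frac{f(u)}{f(u+v)}\,du\le\kappa v^2$ for all $v\in\mathbb R$.

The maximal excess risk of a sequence of predictors is
$$S_T(\widetilde X;\beta)=\sup_{(\boldsymbol\theta,\sigma)\in\mathcal C(\beta,R,\delta,\rho,\sigma_+)}\Big\{\mathcal R_T(\widetilde X)-\frac1T\sum_{t=1}^T\sigma^2\Big(\frac tT\Big)\Big\}.$$
It also depends on $\psi,R,\delta,\rho$ and $\sigma_+$. Throughout, $r(\beta)=2\beta/(2\beta+1)$.

### 3.2. Minimax lower bound

**Theorem 3.1.** *Let $\beta,R>0$, $\delta\in(0,1)$, $\rho\in[0,1]$ and $\sigma_+=1$. Under (I-3),*
$$\liminf_{T\to\infty}\ T^{r(\beta)}\inf_{\widetilde X}S_T(\widetilde X;\beta)>0,$$
*where the infimum runs over all sequences of predictors.*

A general $\sigma_+$ multiplies the minimax risk by $\sigma_+^2$. The proof is in Section 5.

**Comparison with earlier proofs.** GRS convert prediction into estimation for a distance weighted by the $X_t^2$. This distance is random and is not independent of the estimator. They use the Varshamov–Gilbert lemma and Birgé's inequality, and must then show that exponentially many hypotheses are simultaneously far from the true one in the random distance. That step uses the series expansion of the process, order statistics of block sums and the law of large numbers (their Lemmas 4 and 7).

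We keep the usual bump functions but examine one time point at a time, by the method of Assouad (1983). When a bump is switched off, the observations beneath it are the innovations themselves. Both the divergence and the weight $X_t^2$ can be evaluated under that hypothesis, so none of the tools just listed is needed. The van Trees argument of Moulines, Priouret and Roueff (2005, Theorem 4) is also pointwise. It concerns estimation error, with no random weight, and assumes an absolutely continuous density with finite Fisher information.

### 3.3. Adaptive forecasting

Let $\beta_0\in(0,\infty]$. A family $\{\widehat X^{(b)}:0<b<\beta_0\}$ of predictors, defined for each $T$, is a *locally bounded set of $\psi$-minimax-rate predictors* if
$$\limsup_{T\to\infty}\ \sup_{b\in J}\ T^{r(b)}S_T(\widehat X^{(b)};b)<\infty \tag{3.2}$$
for every compact interval $J\subset(0,\beta_0)$ and all $R,\sigma_+>0$, $\delta\in(0,1)$, $\rho\in(0,1]$. We aggregate $\widehat X^{(\beta_1)},\dots,\widehat X^{(\beta_N)}$, where
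$$\begin{aligned}N&=\lceil\log T\rceil,&\beta_i&=(i-1)\beta_0/N&&\text{if }\beta_0<\infty,\\ N&=\lceil(\log T)^2\rceil,&\beta_i&=(i-1)/\sqrt N&&\text{if }\beta_0=\infty.\end{aligned}$$
The predictor attached to $\beta_1=0$ may be any predictor satisfying (L-1).

**Theorem 3.2.** *Take a family satisfying (3.2) whose members satisfy (L-1) with a common sequence $L$. Form the aggregate $\widehat X$ in one of the following situations.*

*(i) (I-1) holds with $p\ge4$, $\beta_0\le1/2$, and Strategy 1 is run with $\eta=\sigma_+^{-2}(\log N/T)^{1/2}$.*

*(ii) (I-1) holds with $p>2$, $\beta_0\le(p-2)/4$, and Strategy 2 is run with $\eta=\sigma_+^{-2}(\log N/T)^{2/p}$.*

*(iii) (I-2) holds and Strategy 2 is run with $\eta=\sigma_+^{-2}(\log T)^{-3}$.*

*Then, for all $\beta\in(0,\beta_0)$, $R,\sigma_+>0$, $\delta\in(0,1)$ and $\rho\in(0,1]$,*
$$\limsup_{T\to\infty}T^{r(\beta)}S_T(\widehat X;\beta)<\infty .$$

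The proof is in Section 4.3.

**Comparison with earlier proofs.** Adaptation by aggregation goes back to Yang (2000), and we follow the plan of GRS. The difference lies in Proposition 1. GRS prove geometric decay for products of companion matrices, building on a lemma of Moulines, Priouret and Roueff (2005). Only an $\ell^1$ bound is needed, and we obtain it, with an explicit constant, from one scalar identity. Freezing the coefficients is a classical idea for slowly varying systems; see Desoer (1970), Dahleh and Dahleh (1991) and Zames and Wang (1991).

## 4. Proofs of the upper bounds

### 4.1. A pathwise inequality

Let $Y_t=\max_i|\widehat X_t^{(i)}-X_t|$. For Strategy 1, put $\Delta(y)=2\eta y^4$ and $V=\mathcal S_N$. For Strategy 2, put $\Delta(y)=(y^2-1/(2\eta))_+$ and let $V$ be the set of vertices of $\mathcal S_N$.

**Lemma 1.** *For either strategy and every $\nu\in V$,*
$$\sum_{t=1}^T(\widehat X_t-X_t)^2\le\sum_{t=1}^T(\widehat X_t^{[\nu]}-X_t)^2+\frac{\log N}\eta+\sum_{t=1}^T\Delta(Y_t).$$

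*Proof.* Let $u_{i,t}=\widehat X_t^{(i)}-X_t$ and $\bar u_t=\sum_i\alpha_{i,t}u_{i,t}=\widehat X_t-X_t$. These numbers lie in $[-Y_t,Y_t]$. For Strategy 2 let $\ell_t(u)=u^2$, and for Strategy 1 let $\ell_t$ be the tangent $\ell_t(u)=\bar u_t^2+2\bar u_t(u-\bar u_t)$. Terms that do not depend on $i$ cancel on normalization, so in both cases $\alpha_{i,t}\propto\exp(-\eta\sum_{s=1}^{t-1}\ell_s(u_{i,s}))$.

Set $W_t=\sum_i\alpha_{i,t}e^{-\eta\ell_t(u_{i,t})}$. We claim that
$$\log W_t\le-\eta\bar u_t^2+\eta\Delta(Y_t). \tag{4.1}$$
We drop the index $t$ while checking this.

*Strategy 1.* The function $\Psi(s)=\log\sum_i\alpha_ie^{s(u_i-\bar u)}$ has $\Psi(0)=\Psi'(0)=0$. Its second derivative is the variance of the $u_i$ under tilted weights, hence at most $Y^2$. Therefore
$$\log W=-\eta\bar u^2+\Psi(-2\eta\bar u)\le-\eta\bar u^2+2\eta^2Y^4 .$$

*Strategy 2.* Let $\gamma=\eta/\max(1,2\eta Y^2)$. Then $\gamma\le\eta$, and $u\mapsto e^{-\gamma u^2}$ is concave on $[-Y,Y]$ because $2\gamma Y^2\le1$. By Jensen's inequality,
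$$\log W\le\log\sum_i\alpha_ie^{-\gamma u_i^2}\le-\gamma\bar u^2\le-\eta\bar u^2+(\eta-\gamma)Y^2 .$$
Since $(\eta-\gamma)Y^2=(\eta Y^2-1/2)_+$, this proves (4.1).

The product of the $W_t$ telescopes. Keeping the largest term of the resulting sum gives
$$\sum_{t}\log W_t=\log\Big(\frac1N\sum_ie^{-\eta\sum_t\ell_t(u_{i,t})}\Big)\ge-\log N-\eta\sum_t\sum_i\nu_i\ell_t(u_{i,t}). \tag{4.2}$$
Finally, $\sum_i\nu_i\ell_t(u_{i,t})\le(\sum_i\nu_iu_{i,t})^2$. For Strategy 1 this holds because $\ell_t$ is affine and lies below the parabola, and for Strategy 2 because $\nu$ is a vertex. Combining (4.1) and (4.2) proves the lemma. $\square$

### 4.2. Proof of Theorem 2.1

Take expectations in Lemma 1, divide by $T$ and take the infimum over $\nu\in V$. It remains to bound $\mathbb E\Delta(Y_t)$ by the last term of each inequality.

With $L_0=1$, assumptions (L-1) and (M-1) give
$$Y_t\le\sum_{s\ge0}L_s|X_{t-s}|\le\sum_{j\in\mathbb Z}B_t(j)Z_{t-j},\qquad B_t(j)=\sum_{s\ge0}L_sA_{t-s}(j-s).$$
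Here $\sum_jB_t(j)\le B$ and $B_t(j)\le a^*(1+L_*)$.

*Cases (i) and (ii).* Minkowski's inequality yields
$$\mathbb E[Y_t^p]\le B^pm_p. \tag{4.3}$$
With $p=4$ this proves (i). It also proves (ii), since
$$\big(y^2-1/(2\eta)\big)_+\le y^2\mathbf 1_{\{2\eta y^2>1\}}\le(2\eta)^{p/2-1}y^p .$$

*Case (iii).* We have $\lambda B_t(j)/\zeta\le1$ and $\phi(\zeta)\ge1$. Independence, monotone convergence and Jensen's inequality give
$$\mathbb E e^{\lambda Y_t}\le\prod_j\mathbb E e^{\lambda B_t(j)Z_{t-j}}\le\prod_j\phi(\zeta)^{\lambda B_t(j)/\zeta}\le\phi(\zeta)^{\lambda B/\zeta}. \tag{4.4}$$
Let $c=(2\eta)^{-1/2}$. For $y\ge c$ put $v=\lambda(y-c)$. From $v\le e^{v-1}$ and $v^2=4(v/2)^2\le4e^{v-2}$ we get
$$\lambda^2\Delta(y)=v^2+2\lambda cv\le(4+2\lambda c)e^{v-1}=\frac2e(2+\lambda c)e^{-\lambda c}e^{\lambda y}.$$
The final bound also holds for $0\le y<c$, where $\Delta(y)=0$. Apply it to $Y_t$ and use (4.4). $\square$

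### 4.3. Proof of Theorem 3.2

Fix $\beta=k+\tau<\beta_0$, and let $b_T$ be the largest grid point not exceeding $\beta$. For large $T$ we have $0\le\beta-b_T\le c/\log T$, with $c=\beta_0$ if $\beta_0<\infty$ and $c=1$ otherwise. In particular, $b_T$ eventually lies in $J=[k+\tau/2,\beta]$.

For $b\in J$ we have $|\boldsymbol\theta|_b\le|\boldsymbol\theta|_\beta$, because only increments shorter than $1$ enter the seminorm. Moreover $T^{r(\beta)-r(b_T)}\le e^{2c}$, because $r$ is $2$-Lipschitz. Hence (3.2) gives
$$S_T(\widehat X^{(b_T)};\beta)\le S_T(\widehat X^{(b_T)};b_T)=O(T^{-r(\beta)}).$$

By Proposition 1, for $T\ge T_0$ we have $B\le\bar B:=2\sigma_+(1+L_*)(1-\delta)^{-d}$ on the whole class. Apply Theorem 2.1, with $\lambda=\zeta/\bar B$ in case (iii). Subtracting the innovation variances and taking suprema gives
$$S_T(\widehat X;\beta)\le S_T(\widehat X^{(b_T)};\beta)+O(\varepsilon_T),$$
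where, in the three cases respectively and for some $c'>0$,
$$\varepsilon_T=\Big(\frac{\log N}T\Big)^{1/2},\qquad\Big(\frac{\log N}T\Big)^{1-2/p},\qquad\frac{(\log T)^3\log N}T+e^{-c'(\log T)^{3/2}} .$$
The condition $\beta<\beta_0$ implies $r(\beta)<1/2$, $r(\beta)<1-2/p$ and $r(\beta)<1$, respectively. As $\log N=O(\log\log T)$, we have $\varepsilon_T=o(T^{-r(\beta)})$ in every case. $\square$

## 5. Proof of the lower bound

Write $\mathcal K$ for the Kullback–Leibler divergence. We use two standard facts.

- *Pinsker's inequality* [Tsybakov (2009), Lemma 2.5]: $|P(E)-Q(E)|\le\sqrt{\mathcal K(P,Q)/2}$ for every event $E$.
- *Chain rule:* if two laws $P,Q$ of $(X_s)_{s\le T}$ agree on $(X_s)_{s\le0}$, then $\mathcal K(P,Q)=\sum_{s=0}^{T-1}\mathbb E_P[\mathcal K(P^s,Q^s)]$. Here $P^s$ and $Q^s$ are the conditional laws of $X_{s+1}$ given $(X_{s'})_{s'\le s}$.

**The hypotheses.** Let $q=\mathbb P(|\xi_0|\ge1)$, which is positive because $\mathbb E\xi_0^2=1$. Fix a nonzero $C^\infty$ function $K:\mathbb R\to[0,1]$ that vanishes outside $(0,1)$. With $\beta=k+\tau$, put $C_K=2\|K^{(k)}\|_\infty+\|K^{(k+1)}\|_\infty$. Choose $a>0$ so small that
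$$a\le\delta,\qquad aC_K\le R,\qquad2\kappa a^2\le q^2 .$$
Set $n=\lfloor T^{r(\beta)}\rfloor$, $m=\lfloor T/n\rfloor$ and $h=n/T$. Then $h\le1$ and $nh^{2\beta}\le1$. For $\omega=(\omega_0,\dots,\omega_{m-1})\in\{0,1\}^m$, define
$$\theta_\omega(u)=ah^\beta F_\omega(u/h),\qquad F_\omega(x)=\sum_{j=0}^{m-1}\omega_jK(x-j).$$

The bumps do not overlap, so $|\theta_\omega|\le\delta$ and
$$|F_\omega^{(k)}(x)-F_\omega^{(k)}(y)|\le C_K\min(1,|x-y|)\le C_K|x-y|^\tau .$$
Rescaling gives $|\theta_\omega|_\beta\le aC_K\le R$. Thus $\boldsymbol\theta=(\theta_\omega,0,\dots,0)$ and $\sigma\equiv1$ form a pair in $\mathcal C(\beta,R,\delta,\rho,1)$. The corresponding process is given by $X_t=\xi_t$ for $t\le0$ and $X_{t+1}=\theta_\omega(t/T)X_t+\xi_{t+1}$ afterwards. On the $j$th block,
$$\theta_\omega\Big(\frac{jn+i}T\Big)=\omega_jg_i,\qquad g_i:=ah^\beta K(i/n),\qquad0\le i\le n .$$

Let $\widetilde X$ be any sequence of predictors. Since $\xi_{t+1}$ is centered and independent of the past,
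$$e_t(\omega):=\mathbb E_\omega\big[(\widetilde X_{t+1}-X_{t+1})^2\big]-1=\mathbb E_\omega\big[(\widetilde X_{t+1}-\theta_\omega(t/T)X_t)^2\big]\in[0,\infty].$$

**A test against white noise.** Fix $t=jn+i$ with $0\le j<m$ and $0<i<n$. Let $\omega^0$ and $\omega^1$ agree except in coordinate $j$, where they equal $0$ and $1$. Denote the two laws of the process by $P_0$ and $P_1$. Under $P_0$ the coefficient vanishes on the block, so
$$X_s=\xi_s\qquad\text{for }jn<s<(j+1)n. \tag{5.1}$$

The conditional laws of $X_{s+1}$ can differ only for $s=jn+l$ with $0<l<n$. There they have densities $f$ and $f(\cdot-g_lX_s)$. The chain rule, (I-3) and (5.1) give
$$\mathcal K(P_0,P_1)\le\kappa\sum_{l=1}^{n-1}g_l^2\,\mathbb E[\xi_{jn+l}^2]\le\kappa a^2nh^{2\beta}\le q^2/2 .$$
By Pinsker's inequality, $|P_0(E)-P_1(E)|\le q/2$ for every event $E$.

Take $E=\{|X_t|\ge1,\ |\widetilde X_{t+1}|<g_i/2\}$. On $E$ we have $|\widetilde X_{t+1}-g_iX_t|\ge g_i/2$. On $\{|X_t|\ge1\}\setminus E$ we have $|\widetilde X_{t+1}|\ge g_i/2$. By (5.1), $P_0(|X_t|\ge1)=q$. Therefore
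$$e_t(\omega^0)+e_t(\omega^1)\ge\frac{g_i^2}4\big(q-P_0(E)+P_1(E)\big)\ge\frac{qg_i^2}8 . \tag{5.2}$$

**Averaging.** The pairs $\{\omega^0,\omega^1\}$ partition $\{0,1\}^m$, so (5.2) shows that the average of $e_t(\omega)$ over $\omega$ is at least $qg_i^2/16$. Summing over $t$,
$$S_T(\widetilde X;\beta)\ge\frac1{2^m}\sum_\omega\frac1T\sum_{t=0}^{T-1}e_t(\omega)\ge\frac{qa^2}{16}\,h^{2\beta}\cdot\frac{mn}T\cdot\frac1n\sum_{i=1}^{n-1}K(i/n)^2 .$$
The right side does not depend on $\widetilde X$. As $T\to\infty$, we have $n\to\infty$, $mn/T\to1$ and $h^{2\beta}\sim T^{-r(\beta)}$. Hence
$$\liminf_{T\to\infty}T^{r(\beta)}\inf_{\widetilde X}S_T(\widetilde X;\beta)\ge\frac{qa^2}{16}\int_0^1K(x)^2\,dx>0,$$
which proves Theorem 3.1. $\square$

## Appendix: Proof of Proposition 1

**Slow variation.** For each $u\le1$, the polynomial $\boldsymbol\theta(z;u)$ is a product of $d$ factors $1-\mu z$ with $\mu\in\mathbb C$ and $|\mu|\le\delta$. In particular $|\theta_j|\le2^d$.

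Write $\theta_{j,t}=\theta_j((t-1)/T)$. Let $v_T$ be the supremum of $\sum_j|\theta_{j,t}-\theta_{j,t-1}|$ over $t\le T$ and over the class. We claim that $v_T\to0$, which is immediate if $\beta\le1$. If $\beta>1$, the Taylor polynomial of order $k$ of $\theta_j$ at $u$ is within $R$ of $\theta_j$ on $(u-1,u]$, so it is bounded there by $2^d+R$. All norms on polynomials of degree at most $k$ are equivalent. Hence $|\theta_j'(u)|$ is bounded in terms of $k$, $d$ and $R$, and the claim follows.

**Inverting the frozen filter.** For a sequence $x=(x_t)_{t\le T}$, put $(Dx)_t=x_t-\sum_j\theta_{j,t}x_{t-j}$. Solving forward in time shows that $D$ is a bijection of the space of finitely supported sequences. Its inverse has the form $(D^{-1}y)_t=\sum_{s\le t}G_{t,s}y_s$.

Fix $t$ and expand $1/\boldsymbol\theta(z;(t-1)/T)=\sum_{l\ge0}c_lz^l$. By the factorization above, $|c_l|$ is at most the coefficient of $z^l$ in $(1-\delta z)^{-d}$. So
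$$\sum_l|c_l|\le(1-\delta)^{-d},\qquad\sum_ll|c_l|\le d(1-\delta)^{-d-1}.$$
For finitely supported $x$, the definition of the $c_l$ gives
$$x_t=\sum_{l\ge0}c_l\Big(x_{t-l}-\sum_j\theta_{j,t}x_{t-l-j}\Big)=\sum_{l\ge0}c_l\Big((Dx)_{t-l}+\sum_j(\theta_{j,t-l}-\theta_{j,t})x_{t-l-j}\Big).$$
Since $\sum_j|\theta_{j,t-l}-\theta_{j,t}|\le lv_T$, it follows that
$$\|x\|_\infty\le(1-\delta)^{-d}\|Dx\|_\infty+d(1-\delta)^{-d-1}v_T\|x\|_\infty .$$
Choose $T_0$ so that $d(1-\delta)^{-d-1}v_T\le1/2$ for $T\ge T_0$. Then $\|D^{-1}y\|_\infty\le2(1-\delta)^{-d}\|y\|_\infty$. Taking $y_s=\operatorname{sign}G_{t,s}$ on larger and larger finite sets gives
$$\sum_{s\le t}|G_{t,s}|\le2(1-\delta)^{-d}\qquad\text{for all }t\le T. \tag{A.1}$$

**The solution.** Equation (3.1) reads $DX=y$ with $y_s=\sigma(s/T)\xi_s$. By (A.1), the series $\sum_{s\le t}G_{t,s}y_s$ converges absolutely almost surely and is bounded in $L^1$ uniformly in $t$. It solves (3.1), being the coordinatewise limit of $D^{-1}(y_s\mathbf 1_{s>-M})$ as $M\to\infty$. It satisfies (M-1) with $A_t(j)=\sigma_+|G_{t,t-j}|$ for $j\ge0$, $t\le T$, and $A_t(j)=0$ otherwise. This gives the stated bound on $A_*$.

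For uniqueness, let $X$ be any solution bounded in probability. Apply $D^{-1}D$ to the sequence $(X_s\mathbf 1_{s>-M})$. For $M\ge d-t$ this yields
$$X_t=\sum_{-M<s\le t}G_{t,s}y_s+\sum_{l=1}^dG_{t,l-M}\sum_{j=l}^d\theta_{j,l-M}X_{l-M-j}.$$
As $M\to\infty$, $G_{t,l-M}\to0$ by (A.1), while the inner sums stay bounded in probability. The last term therefore tends to $0$ in probability, and $X_t$ equals the series almost surely. $\square$
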